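\documentclass[letterpaper, 11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,amsfonts}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Triangulations of $\Delta_{n-1} \times \Delta_{n-1}$ without Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every sufficiently large $n$, we construct a triangulation of $\Delta_{n-1} \times \Delta_{n-1}$ that admits no flip.
\end{abstract}

\section{Introduction}

A triangulation of $\Delta_{n-1} \times \Delta_{d-1}$ can be viewed as a fine mixed subdivision of a dilated simplex \cite{SantosCayley}, as a generic tropical oriented matroid \cite{AD}, or as a \newword{matching ensemble} in the sense of Oh and Yoo \cite{OY} (see \cite{Yao} for a corrected proof). The basic local move on these objects is the \newword{flip}. Regular triangulations are connected by flips, and each has at least $(n-1)(d-1)$ of them \cite{GKZ}. Since De Loera \cite{DeLoera} found non-regular triangulations, a central problem has been to decide how much of this picture survives in general.

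All triangulations are connected by flips when one factor is a triangle (Santos \cite{SantosCayley}) or a tetrahedron (Liu \cite{LiuTet}). Liu \cite{Liu} proved that this fails for $\Delta_4 \times \Delta_N$ with $N$ large. We prove that it fails in the strongest possible way: \emph{for every sufficiently large $n$, some triangulation of $\Delta_{n-1} \times \Delta_{n-1}$ has no flip at all} (Theorem~\ref{thm:main}). As a consequence, the toric Hilbert scheme of $\mathbb{P}^{n-1} \times \mathbb{P}^{n-1}$ has an isolated reduced point.

The first triangulation without flips was found by Santos \cite{SantosJAMS}, on a point set designed for the purpose. To our knowledge, none was known for a product of two simplices. The existence of a flip is a tropical analogue of Las Vergnas' simplex conjecture for oriented matroids, which was recently disproved by Gu and Knauer \cite{GK}. Our construction is independent of theirs and uses no computer. It has three steps:
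\begin{itemize}
\item we describe a triangulation by orienting the cycles of $K_{n,n}$, subject to a local axiom,
\item we build a fixed graph, called a \newword{brake}, which prevents the flip of a cycle lying in it or running through it, and
\item we plant chains of brakes in the staircase triangulation, so that every remaining cycle is obstructed as well.
\end{itemize}

\section{Triangulations, signatures and flips}

We identify the vertices of $\Delta_{n-1} \times \Delta_{d-1}$ with the edges of $K_{n,d}$, and also with the entries $(i,j)$ of an $n$-by-$d$ matrix. The vertices of $K_{n,d}$ are called rows and columns, or \newword{lines}. Simplices correspond to forests, and full-dimensional simplices to spanning trees.

\begin{lemma}[Proposition 7.2 of \cite{AB}]
\label{lem:AB}
A nonempty set of spanning trees of $K_{n,d}$ is the set of maximal simplices of a triangulation if and only if:
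\begin{itemize}
\item for each tree $B$ in the set and each $e \in B$, either $B-e$ has an isolated vertex or it lies in another tree of the set, and
\item two matchings with the same vertex set, each contained in a tree of the set, are equal.
\end{itemize}
\end{lemma}

We regard oriented paths and cycles in a multigraph as signed sums of edges. A \newword{theta} is a union of three internally disjoint paths with the same two ends.

\begin{definition}
A \newword{signature} declares one of the two orientations of each cycle to be \newword{positive}. An oriented cycle $C$ \newword{splits} if $C=C_1+C_2$, where $C,C_1,C_2$ are the three cycles of a theta and $C_1,C_2$ are positive. The signature is \newword{consistent} if every cycle that splits is positive.
\end{definition}

Write $P>Q$ if $P-Q$ is a positive cycle. Consistency says that the three paths of every theta are linearly ordered. If a signature agrees with the sign of some additive weight whenever that weight is nonzero, then only the thetas whose three cycles have weight zero need to be checked.

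Direct the edges of $K_{n,d}$ from rows to columns. The forward edges of a positive cycle form a matching, which we call its \newword{heavy half}. The next statement is a case of the lifting construction for oriented matroids \cite[Sections 7.1 and 9.6]{BLSWZ}. We include a direct proof.

\begin{proposition}
\label{prop:sig}
For a consistent signature on $K_{n,d}$, the edge sets containing no heavy half are the faces of a triangulation of $\Delta_{n-1} \times \Delta_{d-1}$.
\end{proposition}

\begin{proof}
Call a spanning tree $B$ good if each fundamental cycle is positive when its non-tree edge is traversed forward. To get a good tree, join row $1$ to all columns, and join each other row $i$ to the column that gives the smallest two-edge path from row $i$ to row $1$.

Let $B$ be good. We claim that a cycle $C$ whose non-tree edges are all forward is positive. If there are at least two such edges, they cut $C$ into arcs. A shortest path in $B$ between two distinct arcs gives a theta with $C=C_1+C_2$, where $C_1$ and $C_2$ have fewer non-tree edges, all forward. The claim follows by induction. Hence $B$ contains no heavy half. Two different matchings on the same vertices contain the two halves of some cycle, so the second condition of Lemma~\ref{lem:AB} holds.

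Suppose that $B-e$ has no isolated vertex. Each edge $g$ between its two components determines a path in $B-e+g$ from the row of $e$ to the column of $e$. Any three such edges give a theta, so these paths are linearly ordered. Since $B$ is good, the other edges crossing in the direction of $e$ are larger than $e$, and those crossing in the opposite direction are smaller. If $f$ is the largest of the latter, then $B-e+f$ is good. So the good trees form a triangulation.

Finally, let $F$ contain no heavy half, and let $F'$ be the face whose relative interior contains the barycenter of $F$. If $F \neq F'$, the two expressions for this point differ by a nonzero circulation. Then some cycle has one half in $F$ and the other in $F'$, which is impossible.
\end{proof}

The matching ensemble of this triangulation consists of the matchings that contain no heavy half.

Let $Z$ be a cycle with halves $M$ and $M'$. Recall that a \newword{flip} on $Z$ is possible when the sets $Z-e$, $e \in M'$, are faces and all have the same link; the flip replaces them by the sets $Z-e$, $e \in M$ \cite{DRS}. These faces, joined with their link, fill a neighborhood of the barycenter of $Z$, which is also the barycenter of $M$. So they account for all faces containing $M$, and $Z$ is flippable in the following sense.

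\begin{definition}
\label{def:flippable}
The cycle $Z=M \cup M'$ is \newword{flippable} if $M$ is a face and the following holds: whenever $N$ is a set of edges outside $Z$ and $M \cup N$ is a face, $(Z-e) \cup N$ is a face for every $e \in M'$.
\end{definition}

Since faces are forests, we get:

\begin{lemma}
\label{lem:ear}
If $Z$ is flippable, then no face containing $M$ contains a path that joins two vertices of $Z$ and uses no edge of $Z$.
\end{lemma}

\section{Brakes}

This section contains the non-regular part of the construction. Consider a multigraph with a signature and two terminals $s,t$. A \newword{route} is a path from $s$ to $t$. A \newword{step} replaces a subpath of a route $P$ by a different path, internally disjoint from $P$, with the same ends. If $Q$ is the new route, the step goes \newword{up} when $Q>P$ and \newword{down} otherwise.

\begin{definition}
A \newword{brake} is a loopless $2$-connected multigraph with two terminals and a consistent signature such that:
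\begin{itemize}
\item every positive cycle splits, and
\item every route has a step up and a step down.
\end{itemize}
\end{definition}

The second property is in the spirit of Richter-Gebert's mutation-free element \cite{RG}. Our first ingredient is a locally acyclic orientation without reversible edges, an idea due to Santos \cite{SantosJAMS,SantosHilb}.

For $u,v \in \ZZ/15$, write $u \to v$ if $v-u \in \{1,2,4,8\}$. No two or three of these residues, with repetition allowed, sum to zero. So there is no directed cycle of length $2$ or $3$. Each of the residues is twice another one, so every arrow $u \to v$ factors as $u \to u' \to v$.

The \newword{tangle} consists of fifteen edge-disjoint routes $P_v$, called \newword{pure}, and two extra edges from $s$ to $t$. The routes $P_u$ and $P_v$ are internally disjoint if there is an arrow between $u$ and $v$, and share one inner vertex otherwise. We define an additive weight $\omega$. The extra edges get weights $1$ and $-1$. The other edges get even integers, generic subject to $\omega(P_v)=0$ for all $v$. A route or cycle of weight zero is then a linear combination of pure routes. So it is a pure route, or a difference of two internally disjoint pure routes. We declare a cycle positive if its weight is positive, or if it is $P_v-P_u$ with $u \to v$.

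\begin{lemma}
\label{lem:tangle}
The signature of the tangle is consistent, and:
\begin{enumerate}
\item every positive cycle of weight zero splits,
\item every pure route has a step up and a step down to pure routes,
\item every route of positive weight has a step down to a route of weight $\geq 0$, and every route of negative weight has a step up to a route of weight $\leq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A theta whose cycles all have weight zero consists of three pure routes. These are linearly ordered since there is no directed triangle. The first claim holds because arrows factor, and the second because $v-1 \to v \to v+1$. For the third, the extra edge of weight $1$ steps down to a pure route, and any other route of positive weight steps down to this edge. The negative case is symmetric.
\end{proof}

Fix an integer $K$ larger than $|\omega(P)|$ for all routes $P$ of the tangle. A \newword{branch} is a series connection of four \newword{stages}: three tangles, indexed by $\ZZ/3$, and a bundle of parallel edges with weights $-K,\ldots,K$. Consider a path that crosses the branch, in either direction. Let $\epsilon_a \in \{-1,0,1\}$ be the sign of its weight in tangle $a$. Its \newword{vote} is
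\begin{itemize}
\item the sign of $\epsilon_0+\epsilon_1+\epsilon_2$, if this sum is nonzero,
\item $\epsilon_{a+1}$, if the sum is zero and $\epsilon_a$ is the only zero, and
\item $0$, if all three signs are zero.
\end{itemize}
Reversing the path negates its vote. A step up decreases neither the weight nor the vote.

The \newword{skeleton} has vertices $s,t$ and $z_a$ for $a \in \ZZ/4$. Its edges are the spokes $sz_a$ and $z_at$, and a chord $\chi_a$ from $z_a$ to $z_{a+2}$ for each $a$. Thus $\chi_a$ and $\chi_{a+2}$ have the same ends. Give each chord \newword{gain} $1$ in its own direction, and each spoke gain $0$. The routes of the skeleton are
\[
S_a = s\,z_a\,t, \qquad U_a = s\,z_a\,z_{a+2}\,t, \qquad V_a = s\,z_{a+2}\,z_a\,t,
\]
where $U_a$ and $V_a$ both use $\chi_a$. Their gains are $0$, $1$ and $-1$. Up to orientation, the cycles of gain zero are $S_a-S_b$, $U_a-U_{a+1}$ and $V_a-V_{a+1}$.

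Let $H$ be obtained from the skeleton by replacing every edge with a branch. A cycle of $H$ is either \newword{local}, meaning that it lies in one stage, or it lies over a cycle of the skeleton. Cycles in a tangle keep their signs, and cycles in a bundle get the sign of their weight. Cycles of nonzero gain get the sign of their gain. Each remaining cycle $C$ has a \newword{deciding branch}, and gets the sign of its vote there if that vote is nonzero:
\begin{itemize}
\item If $C$ lies over $U_a-U_{a+1}$ or $V_a-V_{a+1}$, the deciding branch is $\chi_a$. When the vote is zero, $C$ is positive exactly when $\omega(C) \geq 0$.
\item If $C$ lies over $S_a-S_b$ with $0 \leq b<a \leq 3$, the deciding branch is $sz_a$. When the vote is zero, $C$ is positive.
\end{itemize}

\begin{proposition}
The graph $H$ is a brake.
\end{proposition}

\begin{proof}
Clearly $H$ is loopless and $2$-connected. For consistency, consider a theta whose cycles all have gain zero. The number of local cycles in it is three, one or zero. If it is three, the theta lies in a stage. If it is one, the other two cycles differ by a step, and a step up never turns a positive cycle into a negative one.

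If it is zero, we get three skeleton cycles of gain zero that sum to zero. The chord part of each is $0$ or $\pm(\chi_a-\chi_{a+1})$. If chords occur, then exactly two of the cycles have chords, and up to a common sign they are $U_a-U_{a+1}$ and $V_a-V_{a+1}$. Their sum uses all eight spokes, so it is not a cycle. Hence the theta consists of routes over three of the $S_a$. The one with the largest index is above both others or below both others. So the signature is consistent.

Next, let $P$ be a route over $U_a$. Among the routes over $U_{a-1}$, with any prescribed paths in the spokes, there is one above $P$ and one below $P$. Indeed, we are free to choose the vote in $\chi_{a-1}$. The same holds for $V_a$ and $V_{a-1}$. A route over $S_a$ is below the routes over $U_{a+1}$ and above those over $V_{a+1}$. So every route has a step up and a step down.

It remains to split each positive cycle $C$.

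\emph{Gain $2$.} The cycle lies over $\chi_a+\chi_{a+2}$ or over some $U_a-V_b$. A path over $z_a\,s\,z_{a+2}$, respectively $s\,z_b$, splits it into two cycles of gain $1$.

\emph{Gain $1$.} We have $C=P-Q$ with $P$ over some $U_a$, or $C=Q-P$ with $P$ over some $V_a$. Here $Q$ lies over some $S_b$ and agrees with $P$ on their common spoke, if there is one. In the first case take $R<P$ over $U_{a-1}$, agreeing with $Q$ on their common spoke, if there is one. Then $C=(P-R)+(R-Q)$ is a splitting. In the second case take $R>P$ over $V_{a-1}$ instead.

\emph{Gain $0$, not local.} It is enough to find a step down that leaves $C$ positive. If $C$ is pure in some tangle of its deciding branch, step down to another pure route. This changes neither the vote nor the weight. Otherwise the vote is $1$ and $\epsilon_a=\epsilon_{a+1}=1$ for some $a$. By Lemma~\ref{lem:tangle} we can step down in tangle $a$ keeping $\epsilon_a \geq 0$, and the vote remains $1$.

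\emph{Local.} By Lemma~\ref{lem:tangle} we may assume $\omega(C) \geq 1$. Choose $a$ so that the branch containing $C$ lies on $U_a-U_{a+1}$ and is not $\chi_a$. The stage containing $C$ has two disjoint paths from its terminals to $C$. So there is a cycle $D$ over $U_a-U_{a+1}$ such that $C$, $D$ and $D+C$ form a theta. We may take $D$ pure in all other tangles. We may also take it to have weight $0$ in all other bundles except that of $\chi_a$, where we choose the edge making $\omega(D)=-1$. Then $D+C$ and $-D$ are positive, so $C$ splits.
\end{proof}

\section{Planting brakes in the staircase triangulation}

In this section, we define the triangulation and collect the tools for recognizing its faces. Throughout, $n$ is large. Row $1$ is at the top of the matrix and column $1$ is at the left.

Subdivide every edge of $H$, and regard the new vertices as rows and the old ones as columns. From now on, a brake means a copy of this bipartite graph, with the signature of $H$.

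\begin{definition}
An \newword{arm} of length $\ell \geq 20$ consists of disjoint brakes $B_1,\ldots,B_\ell$ with terminals $s_a,t_a$, further rows $\rho_0,\ldots,\rho_\ell$, a further column $c$, and the edges $\rho_{a-1}s_a$, $\rho_at_a$ and $\rho_\ell c$. Its \newword{ports} are $r=\rho_0$ and $c$. The other vertices form its \newword{core}. The vertices $r,\rho_1,\rho_2,t_3,t_4,c$ are \newword{marked}.
\end{definition}

A path in an arm between two marked vertices contains a route of some brake.

Let $\theta_0=0$ and $\theta_{a+1}=\theta_a+1+\lfloor \theta_a/1000 \rfloor$, and let $\Theta$ be the set of terms that are at most $n^2/3$. Then $|\Theta|=O(\log n)$. For each $\theta \in \Theta$ take an \newword{upper arm} of length $20$. Let $m_0$ be the total number of their vertices, and put $k=100m_0$. For each $\theta \in \Theta$ take a \newword{lower arm} of length $5k$. Take also two \newword{corner arms} of length $5k$. Let $m=O(\log^2 n)$ be the total number of vertices of all arms.

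We embed the arms disjointly in $K_{n,n}$. The \newword{depth} of a line from a side of the matrix is its position counted from that side.
\begin{itemize}
\item The upper arms use depths in $(m_0,2m_0]$ from the top and from the right.
\item The lower arms use depths in $(m,2m]$ from the bottom and from the left.
\item The cores of the corner arms use depths in $(m,2m]$ from the top and from the right. Their ports $(r,c)$ are $(k,1)$ and $(n,n+1-k)$.
\end{itemize}
The rows of each core are consecutive, with $\rho_1$ and $\rho_2$ at the two ends. Its columns are consecutive, with $t_3$ and $t_4$ at the two ends. Moving inward, the upper arms appear in the same order among the rows as among the columns, and each port comes directly after its core. The same holds for the lower arms.

A line is \newword{plain} if it lies in no arm. An edge is \newword{ordinary} if it lies in no arm. The placement has the following property, for each side and each $a$ with $20<a\le n$:
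\begin{equation}
\label{eq:run}
\parbox{0.8\textwidth}{among the depths $2,\ldots,a-1$ there is a run of at least $a/5$ consecutive plain lines, starting at depth at most $2m+1$.}
\end{equation}

We now define weights. Put $\eta=1/(4m)$, $\xi=1/\sqrt2$ and $\Lambda=n^5$. Let $0=p_1<\cdots<p_n=L$ have consecutive differences $1$, except that the first and last differences are $1+\eta$. To measure areas, we draw the entry $(i,j)$ at the point $(p_i,p_j)$. Put $u_{ij}=-p_ip_j$. These weights induce the staircase triangulation.

The \newword{rectangle} of a lower arm has opposite corners $(r,c)$ and $(1,n)$. That of an upper arm has opposite corners $(r,c)$ and $(n,1)$. If the arm has index $\theta$ and its rectangle has area $\Sigma$, its \newword{value} is
\[
A=\Sigma-\theta-\xi \geq (2/3-o(1))n^2.
\]
The corner arms have value $A=0.8kn+\xi$. For the ports of an arm put $\alpha_r=0$ and $\beta_c=u_{rc}-A$. For core rows and columns put
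\[
\alpha_i=-\Lambda-\lambda_ip_i, \qquad \beta_j=-\Lambda-\lambda_jp_j,
\]
where $\lambda_i=\eta$ for $i>n/2$ and $\lambda_i=L-\eta$ otherwise.

Let $w_{ij}=\alpha_i+\beta_j$ on the edges of the arms. On the ordinary edges, let $w_{ij}$ be a generic perturbation of $u_{ij}$. We take the perturbation too small to affect any strict inequality below, and leave it out of the formulas. The cycles of $w$-weight zero are then exactly those lying in a brake. They keep their signs, and all other cycles get the sign of their weight. This signature is consistent. Let $\T$ be the triangulation given by Proposition~\ref{prop:sig}.

\begin{definition}
A \newword{potential} on a set of lines assigns numbers $x_i$ to its rows and $y_j$ to its columns, with $x_i+y_j \leq w_{ij}$ for all pairs. An edge is \newword{tight} if equality holds. To \newword{shift} is to add a constant to the $x_i$ and subtract it from the $y_j$. To \newword{attach} a new line is to give it the largest feasible number, which makes an edge at it tight.
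\end{definition}

\begin{lemma}
\label{lem:faces}
An edge set is a face of $\T$ if and only if it is tight for some potential and contains no heavy half of a cycle in a brake. A face that is tight for a potential extends to a face that is a maximal forest in the graph of tight edges.
\end{lemma}

\begin{proof}
The fundamental cycles of a good tree have nonnegative weight, so the tree is tight for a potential. Conversely, a cycle whose forward edges are tight has weight at most zero. So it can be positive only if it lies in a brake. For the last statement, $\T$ refines the regular subdivision induced by $w$, and the tight edges form a cell of that subdivision.
\end{proof}

Given a potential, put $\delta(i,j)=u_{ij}-x_i-y_j$. This is nonnegative for all pairs, and zero on tight ordinary edges. We have
\begin{equation}
\label{eq:monge}
\delta(i,j)+\delta(i',j')-\delta(i,j')-\delta(i',j)=(p_i-p_{i'})(p_{j'}-p_j).
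\end{equation}
Order the entries coordinatewise. A \newword{staircase} is an increasing sequence of entries in which consecutive entries share a line.

\begin{lemma}
\label{lem:delta}
The following hold.
\begin{enumerate}
\item If $(i,j')$ and $(i',j)$ are tight ordinary edges, then $\delta(i,j) \leq (p_i-p_{i'})(p_{j'}-p_j)$. In particular, the ordinary edges of a face are pairwise comparable.
\item If rows $i,i'$ both have tight ordinary edges, then $|\delta(i,j)-\delta(i',j)| \leq L|p_i-p_{i'}|$. The same holds for columns.
\item If no arm edge joins two lines of a staircase, then the staircase is tight for a potential. For this potential, $\delta(i,j)$ is the area enclosed by the staircase, row $i$ and column $j$.
\item If core rows $i,i'$ are joined by tight arm edges, then $\delta(i,j)-\delta(i',j)=(p_{i'}-p_i)(p_j-\lambda_i)$. The same holds for columns.
\end{enumerate}
\end{lemma}

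\begin{proof}
The first claim is immediate from \eqref{eq:monge}, and the third follows by adding up rectangles. For the second, $\delta(i,j)-\delta(i',j)$ is an affine function of $p_j$ with slope $p_{i'}-p_i$. It is nonpositive at one column and nonnegative at another. The fourth follows from $x_i-x_{i'}=\alpha_i-\alpha_{i'}$.
\end{proof}

Suppose that some ordinary edge has $\delta=O(n^3)$. After a shift, both of its ends have numbers of size $O(n^3)$. We then call the potential \newword{normalized}. In a normalized potential all numbers are bounded above by $O(n^3)$. Hence the ends of every ordinary edge with $\delta=O(n^3)$ have numbers of size $O(n^3)$. A line is \newword{low} if its number is at most $-\Lambda/3$.

The formulas above are preserved by reflecting the matrix in either diagonal, up to adding constants to rows and columns. We use these symmetries to shorten the case analysis.

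\section{The triangulation has no flips}

Suppose that $Z=M \cup M'$ is a flippable cycle of $\T$. We will rule out every possible shape of $Z$. The heavy half is $M'$, so $\gamma=w(M')-w(M) \geq 0$. For $e \in M'$, let $\pi^e$ be the potential on the lines of $Z$ for which $Z-e$ is tight. It is unique up to a shift, and it leaves slack $\gamma$ on $e$.

We begin with the two ways in which an arm obstructs a flip.

\begin{lemma}
\label{lem:brake}
The cycle $Z$ does not lie in a brake. Moreover, there is no brake $B$ such that:
\begin{itemize}
\item $Z$ contains a route $P$ of $B$ and no other vertex of $B$, and
\item some normalized potential on the lines of $Z$ makes $M \cup P$ tight and the vertices of $P$ low.
\end{itemize}
\end{lemma}

\begin{proof}
If $Z$ lies in a brake, let $N$ be the third path of a theta that splits it. The set $M \cup N$ is tight for the potential $(\alpha,\beta)$. Each row has two edges in its brake, so a brake cycle with a half in $M \cup N$ lies in the theta. All three heavy halves in the theta meet $M'$. Thus $M \cup N$ is a face, contradicting Lemma~\ref{lem:ear}.

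For the second statement, $P$ has both a step up and a step down. Choose a step, with new subpath $N$, such that the heavy half of the unique cycle in $P \cup N$ meets $M'$. On $P$ the potential is a shift of $(\alpha,\beta)$. Extend it to $N$ by the same shift. This is feasible, since the new numbers are at most $-\Lambda/4$ and all arm edges at the new lines lie in $B$. As before, $M \cup N$ is a face, a contradiction.
\end{proof}

So $Z$ has an ordinary edge, and $\gamma>0$.

Let $N$ be a set of edges outside $Z$ such that $(Z-e) \cup N$ is a tree and a face for some $e \in M'$. Then this holds for all $e \in M'$, and each $\pi^e$ extends to a potential for which $N$ is tight. Each line of the tree \newword{hangs} from one edge of $M$, namely the one in its component of $M \cup N$. Suppose that a row $r$ and a column $c$ hang from different edges. As $e$ varies, $\delta(r,c)$ takes two values, which differ by $\gamma$. We call the open interval between them the \newword{window} of $N$.

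\begin{lemma}
\label{lem:probe}
If $r$ and $c$ are the ports of an arm whose core is disjoint from this tree, then the value $A$ of the arm is not in the window.
\end{lemma}

\begin{proof}
Otherwise, a convex combination of the extended potentials with all coefficients positive has $\delta(r,c)=A$. No edge of $M'$ is tight for it. Shift so that $x_r=\alpha_r$ and $y_c=\beta_c$. This normalizes the potential, so we can extend it to the core by $(\alpha,\beta)$. The tight edges now connect two different edges of $M$. This contradicts Lemmas~\ref{lem:faces} and~\ref{lem:ear}.
\end{proof}

The weight of any cycle is an integer multiple of $\Lambda$, up to an error $O(n^3)$. We first show that the multiple is zero for $Z$.

\begin{lemma}
\label{lem:light}
We have $\gamma=O(n^3)$.
\end{lemma}

\begin{proof}
Assume that $\gamma \geq \Lambda-O(n^3)$. For distinct $e,f \in M'$, the potentials $\pi^e$ and $\pi^f$ differ by a shift on each of the two paths of $Z-e-f$, and these shifts differ by $\gamma$. By normalizing, we see that only one of the two paths can contain ordinary edges.

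\emph{Case 1: $M$ has no ordinary edge.} Suppose that $|M| \geq 3$ and that $M'$ has two ordinary edges. By the above, they meet a common edge of $M$. All three edges are tight for some $\pi^e$. Then an arm edge has weight of size $O(n^3)$, which is false. So either $Z$ has a single ordinary edge $e$, or $|M|=2$ and both edges of $M'$ are ordinary.

In both situations, some potential makes $M$ tight and all lines of $Z$ low. In the first, the arm path $Z-e$ contains at most one port since $\gamma$ is large, and we shift $(\alpha,\beta)$ by $\pm\Lambda/2$. In the second, we give each line half the weight of its edge in $M$. We can now add the plain row $1$ and the plain column $n$ with $(1,n)$ tight. So $M \cup \{(1,n)\}$ is a face. But $(1,n)$ is incomparable with an ordinary edge of $M'$. By Lemma~\ref{lem:delta}(1), this contradicts Definition~\ref{def:flippable}.

\emph{Case 2: $M$ has an ordinary edge $(i',j')$.} Let $e=(i,j')$ and $f=(i',j)$ be its neighbors in $Z$. The rest of $Z$ is a path $Q$ from row $i$ to column $j$ inside one arm. Normalize $\pi^e$ and $\pi^f$ so that $x_{i'}=0$, and let $\pi$ be their average. Passing from $\pi^f$ to $\pi^e$ lowers the rows of $Q$ by $\gamma$ and raises its columns by $\gamma$. So $\pi$ makes $Q$ tight and its vertices low.

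Since $\gamma$ is large, $e$ and $f$ are not both arm edges. If $f$ is an arm edge, then $\gamma=\alpha_{i'}-\alpha_i+O(n^2)$, so $i'$ is a port. If $e$ is an arm edge, then likewise $j'$ is a port.

We claim that $j'$ is not a core column. Otherwise $e$ is ordinary, and there are plain columns on both sides of $j'$. Choose a plain column $j^*$ such that $(i',j^*)$ is incomparable with $e$. Attaching $j^*$ to $\pi$ makes $(i',j^*)$ tight, which contradicts Definition~\ref{def:flippable}. In the same way, $i'$ is not a core row.

Next, suppose that $e$ is ordinary and that $i$ is not marked. Extend $\pi$ to the remaining core vertices of the arm other than $s_1$ and $\rho_\ell$, using the same shift of $(\alpha,\beta)$ as on $Q$. This is feasible, since the new lines are low and have no arm edges to the ports. Brakes are $2$-connected, so tight arm edges now join $i$ to $\rho_1$ and $\rho_2$. By Lemma~\ref{lem:faces} and Definition~\ref{def:flippable}, some face contains $Z-f$ and joins $i$ to $\rho_1$ and $\rho_2$ by arm edges. For its potential, $\delta(i,j')=0$. But row $i$ lies strictly between $\rho_1$ and $\rho_2$, and $p_{j'} \neq \lambda_i$. By Lemma~\ref{lem:delta}(4), one of $\delta(\rho_1,j')$ and $\delta(\rho_2,j')$ is negative, which is impossible.

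So $i$ is marked if $e$ is ordinary. Similarly, $j$ is marked if $f$ is ordinary. Hence the arm edges of $Z$ form a path between two marked vertices, and $Q$ contains a route of a brake. This contradicts Lemma~\ref{lem:brake}, applied to $\pi$.
\end{proof}

Deleting the ordinary edges from $Z$ leaves components, which we call \newword{links}. A link is either a single line, called a \newword{transit line}, or a path in an arm. By Lemma~\ref{lem:light}, the ends of such a path have numbers of size $O(n^3)$ in a normalized $\pi^e$. Comparing with $(\alpha,\beta)$, we see that the path is one of the following:
\begin{itemize}
\item a \newword{passage}, joining the two ports of an arm, or
\item a \newword{detour}, joining two core rows or two core columns.
\end{itemize}
The ordinary edges of $Z$ next to a link are its \newword{end edges}.

\begin{lemma}
\label{lem:star}
Suppose that a detour joins rows $i<i'$ near the bottom and is tight for a potential. Then $(i',1)$ is not tight, and $(i,j)$ is not tight for $j \geq 2$. If $(i,1)$ is tight, then every tight ordinary edge above row $i'$ lies in column $1$.
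\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem:delta}(4), as $p_1<\eta<p_2$. If $(i,1)$ is tight, then $\delta(i',1)=(i'-i)\eta \leq 1/4$. For $h<i'$ and $j \geq 2$, equation \eqref{eq:monge} gives $\delta(h,j) \geq (p_{i'}-p_h)p_j-1/4>0$.
\end{proof}

We call column $1$ the \newword{reference line} of this detour. The symmetric statements hold for detours with ends near the top, the right or the left. Their reference lines are column $n$, row $1$ and row $n$, respectively.

\begin{lemma}
\label{lem:passage}
The cycle $Z$ has no passage.
\end{lemma}

\begin{proof}
Consider a passage. Some edge $e \in M'$ lies outside it. This is clear unless the rest of $Z$ is the single edge $(r,c)$, and that edge is in $M'$ because $A>0$. The normalized potential $\pi^e$ makes the passage tight and its core vertices low. The passage contains all terminals of its arm, so any other link meets at most one brake of that arm. By Lemma~\ref{lem:brake}, it is enough to find a passage whose arm has more brakes than there are other links meeting it.

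Any passage will do if $Z$ has at most six ordinary edges. So assume that it has at least seven. Then any two passages, together with their end edges, are tight for some $\pi^e$. Also, all detours and all ordinary edges are tight together, since we can take $e$ in a passage. In particular, the ordinary edges of $Z$ form a chain. Each detour has an end edge in its reference line, so there are at most eight detours.

Say that a link \newword{spans} a transit line if both edges of the line lie weakly between the end edges of the link in this chain. The two edges of a transit line are consecutive in the chain. The cycle $Z$ must cross the gap between them a second time, so some passage or detour spans the line. By Lemma~\ref{lem:star}, a detour spans no transit line other than its reference line. Hence every transit line in a core is spanned by a passage.

Let $(i',c)$ and $(r,j')$ be the end edges of a passage. Lemma~\ref{lem:delta}(1) gives
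\begin{equation}
\label{eq:ends}
A \leq (p_r-p_{i'})(p_{j'}-p_c).
\end{equation}
For a lower or corner arm this forces $i'<r$ and $j'>c$. For an upper arm it forces $i'>r$ and $j'<c$. So an upper or lower passage spans only lines that are deeper than its ports. The edges between the end edges of a corner passage lie in $k$ rows or in $k$ columns. So a corner passage spans at most $2k$ transit lines.

Suppose that $Z$ has an upper passage, with ports $r',c'$. We claim that all its passages are upper. If there is a lower one with ports $r,c$, take a potential for which both passages and their end edges are tight. Lemma~\ref{lem:delta}(1) shows that $\delta(r,c')$ and $\delta(r',c)$ are $O(mn)$. By \eqref{eq:monge}, the values of the two arms sum to at most $(1+o(1))n^2$, which is false. If there is a corner passage with ports $(k,1)$, then \eqref{eq:ends} shows that its end edge $(k,j')$ has $p_{j'} \geq 0.8n$. Lemma~\ref{lem:delta}(2) then gives $\delta(r',c') \leq (0.2+o(1))n^2$, which is again false. The other corner arm is symmetric. This proves the claim. Now take the upper passage of smallest depth. Its core contains no transit line, so at most $8<20$ other links meet its arm.

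If $Z$ has no upper passage, take the lower passage of smallest depth, or a corner passage if there is no lower one. Transit lines in its core can be spanned only by corner passages. So at most $4k+8<5k$ other links meet its arm.
\end{proof}

\begin{lemma}
\label{lem:detour}
The cycle $Z$ has no detour.
\end{lemma}

\begin{proof}
By symmetry, assume that a detour $P$ joins rows $i<i'$ near the bottom.

Suppose first that $Z$ has at least two detours. Then each detour is tight together with all the ordinary edges, since we can omit an edge of another detour. By Lemma~\ref{lem:star}, the end edges of $P$ are $(i,1)$ and some $(i',j)$ with $j \geq 2$. The other edge $(h,1)$ of $Z$ in column $1$ is comparable with $(i',j)$, so $h<i'$. By the same lemma, $h$ is not a transit line. So it is an end of a second detour. The other end of that detour has its end edge outside column $1$, so it lies below row $i'$. Now $(i',j)$ violates Lemma~\ref{lem:star} for the second detour.

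So the rest of $Z$ is a staircase from row $i$ to row $i'$. If it has two edges, let $e$ be the one in $M'$. Otherwise let $e \in M'$ be an edge of the staircase that is not an end edge. In the latter case, Lemma~\ref{lem:star} applied to $\pi^e$ shows that the staircase is $(i,1),(h,1),(h,j),(i',j)$ with $e=(h,j)$.

In both cases, let $(i',j)$ be the last edge of the staircase. If $j \geq 3$, attach column $2$ to $\pi^e$. By Lemmas~\ref{lem:delta}(4) and~\ref{lem:star}, its tight edge lies in row $i'$ or below. It is then incomparable with the other edge of $Z$ in column $j$, a contradiction. So the ordinary edges of $Z$ lie in columns $1$ and $2$, and the other columns of $Z$ are low. It follows that $\gamma=|a(1+\eta)-(i'-i)\eta|$ for an integer $a$. Hence $\gamma \geq \eta$.

Attach whichever of the columns $1$ and $2$ is missing from $Z$. The two columns hang from different edges of $M$. This is clear if both are in $Z$. Otherwise, by Lemma~\ref{lem:delta}(4), their tight edges for $\pi^e$ lie in the highest and the lowest row of $P$.

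Now take an upper arm with ports $r,c$, and plain columns $j_1 \in [0.1n,0.3n]$ and $j_2 \in [n/2,n/2+1/\eta]$. Add the edges
\[
(r,1),\quad (n-2,2),\ (n-2,j_1),\ (n-1,j_1),\ (n-1,j_2),\ (n,j_2),\ (n,c).
\]
No arm edge joins a new line to another line in use. By \eqref{eq:monge}, the potential extends with these edges tight. A direct computation gives
\[
\Sigma-\delta(r,c)=p_{j_1}+(1+\eta)p_{j_2}+(p_{n-2}p_2+y_2-y_1).
\]
The last term is $O(m)$, because columns $1$ and $2$ have tight edges at depth $O(m)$ from the bottom. It does not depend on $j_1$, $j_2$ or the arm. As $j_1$ and $j_2$ vary, the sum of the first two terms takes every value of a coset of $\eta\ZZ$ between $0.65n$ and $0.75n$.

Choose the arm with $\theta \in [0.69n,0.71n]$. The windows have length $\gamma \geq \eta$ and rational endpoints, and $\xi$ is irrational. So one of the windows contains $A=\Sigma-\theta-\xi$. This contradicts Lemma~\ref{lem:probe}.
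\end{proof}

\begin{proposition}
\label{prop:none}
The triangulation $\T$ has no flippable cycle.
\end{proposition}

\begin{proof}
By the preceding lemmas, all edges of $Z$ are ordinary. If $|M| \geq 3$, any two of them lie in a common face. They would then form a chain, and a chain contains no cycle. So $Z$ has two rows $i<i'$ and two columns $j<j'$, with $M=\{(i,j),(i',j')\}$ and $\gamma \geq 1$.

No plain row lies strictly between $i$ and $i'$, since attaching it would give an edge incomparable with an edge of $M'$. The same holds for columns. Hence $i'-i$ and $j'-j$ are $O(m)$.

We will extend $(i,j),(i,j'),(i',j')$ to a staircase between the ports of an arm, so that the window contains the value of the arm. This contradicts Lemma~\ref{lem:probe}. All windows have rational endpoints and length at least $1$. So it is enough to find staircases whose windows move in unit steps across the value. Repeated entries in the staircases below are to be dropped.

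Say that $Z$ is clear of the lower arms if $j>2m$ and $i' \leq n-2m$. Say that it is clear of the upper arms if $i>2m_0$ and $j' \leq n-2m_0$.

Suppose that it is clear of neither. Then it lies near $(1,1)$ or near $(n,n)$. By symmetry we may assume that $i' \leq 2m_0+1$ and $j' \leq 2m+1$. Use the corner arm with ports $(k,1)$ and the staircases
\[
(i,1),(i,j),(i,j'),(i',j'),(3m_0,j'),(3m_0,3m),\ldots,(k-1,n-3m),(k,n-3m),
\]
where the dots stand for an arbitrary lattice path. By Lemma~\ref{lem:delta}(3), $\delta(k,1)$ runs in unit steps from $O(n)$ to $(0.97-o(1))kn$. So some window contains $0.8kn+\xi$.

Otherwise, after transposing if necessary, we may assume that $Z$ is clear of the lower arms and that $i \leq j+O(m)$. Indeed, this inequality is automatic if $Z$ is not clear of the upper arms, and we have a choice if $Z$ is clear of both. Let $a=i$ and $b=n+1-j'$ be the depths of $(i,j')$ from the top and from the right. By symmetry, assume $a \geq b$. For a staircase between the ports of a lower arm, put $E=\Sigma-\delta(r,c)$. This is the area of the part of the arm's rectangle above and to the right of the staircase. It is enough to achieve $E<\theta+\xi<E+1$.

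If $a \leq 20$, use the staircase $(1,c),(1,j),(i,j),(i,j'),(i',j'),(i',n),(r,n)$. Then $E$ does not depend on the arm, and $0 \leq E \leq 22^2$. Since $\Theta$ contains $0,1,\ldots,1000$, a suitable $\theta$ exists.

If $a>20$, then \eqref{eq:run} gives consecutive plain rows $i_1,\ldots,i_2$ above row $i$, with $2 \leq i_1 \leq 2m+1$ and $i_2-i_1 \geq a/10$. From $b \leq i \leq j+O(m)$ we get $j \geq n/2-O(m)$. So the columns from $j_1=j-2m-\lfloor n/3 \rfloor$ to $j_2=j-2m$ are plain. Put $j_3=\max(j',n-1)$, and use the staircases
\[
(i_1,c),(i_1,j_1),\ldots,(i_2,j_2),(i_2,j),(i,j),(i,j'),(i',j'),(i',j_3),(r,j_3).
\]
The area $E$ takes the values $E_0,E_0+1,\ldots,E_0+F$, where $F=(i_2-i_1)\lfloor n/3 \rfloor \geq an/31$. Changing the arm changes $E_0$ by $O(m^2)$.

The region measured by $E$ lies above row $i$ or to the right of column $j'$, so $E_0 \leq 3an$. Thus $F \geq \max(E_0/100,\,n/2)$. We also have
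\[
E_0 \leq i(n-j)+O(mn) \leq (1/4+o(1))n^2.
\]
Compute $E_0$ for any one lower arm, and let $\theta$ be the first element of $\Theta$ exceeding $E_0+\sqrt n$. It exists by the last bound, and
\[
\theta \leq 1.001(E_0+\sqrt n)+1<E_0+F-\sqrt n.
\]
Since $m^2=o(\sqrt n)$, one of the staircases for the arm with index $\theta$ has $E<\theta+\xi<E+1$.
\end{proof}

Every flip takes place on a flippable cycle, so we have proved our main result.

\begin{theorem}
\label{thm:main}
For every sufficiently large $n$, there is a triangulation of $\Delta_{n-1} \times \Delta_{n-1}$ that admits no flip.
\end{theorem}

Flips are closely related to deformations of monomial ideals \cite{MT,PS}. Grade the polynomial ring $S$ in variables $z_{ij}$, over any field, by row and column sums. The \newword{toric Hilbert scheme} of $\mathbb{P}^{n-1} \times \mathbb{P}^{n-1}$ parametrizes the ideals with the same Hilbert function as the ideal of $2$-by-$2$ minors. Its tangent space at an ideal $I$ is $\mathrm{Hom}(I,S/I)_0$ \cite[Proposition 1.6]{HS}.

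\begin{corollary}
For every sufficiently large $n$, this scheme has an isolated reduced point.
\end{corollary}

\begin{proof}
Since $\T$ is unimodular, its Stanley--Reisner ideal $I$ is a point of the scheme. We show that its tangent space is zero. Otherwise there is a nonzero $\phi \in \mathrm{Hom}(I,S/I)_0$ that is homogeneous for the grading by exponent vectors. Up to a scalar, $\phi(z^{M'})=z^M$, where $M'$ is a minimal non-face and $M$ is the matching of $\T$ on the same vertices. By minimality, $Z=M \cup M'$ is a single cycle.

Let $N$ be disjoint from $Z$, with $M \cup N$ a face. Then $\phi(z^Zz^N)=(z^M)^2z^N \neq 0$. Suppose that $F=(Z-e) \cup N$ is a non-face for some $e \in M'$. Then $\phi(z^F)=0$, because its exponent at $e$ would be $-1$. But $z^F$ divides $z^Zz^N$, which is a contradiction. So $Z$ is flippable, contrary to Proposition~\ref{prop:none}.
\end{proof}

We have made no attempt to keep $n$ small, and our construction needs both factors to be large.

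\begin{question}
What is the smallest $d$ such that some $\Delta_{n-1} \times \Delta_{d-1}$, with $n,d \geq 2$, has a triangulation without flips? By \cite{SantosCayley,LiuTet}, it is at least $5$.
\end{question}

\end{document}
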